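\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\leT}{\leqslant_T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}

\begin{document}

\title[The Tukey classification of weakly compact sets]{The Tukey classification of weakly compact sets is independent of ZFC}
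\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es, Plebanek and Rodr\'iguez proved from analytic determinacy that the weakly compact subsets of the unit ball of a separable Banach space form a directed set of one of four Tukey types. We show that this classification is independent of ZFC. In the constructible universe there are continuum many pairwise incomparable types. If the continuum hypothesis fails, the classification is equivalent to the perfect set property for coanalytic sets. We also prove a dichotomy in ZFC, which shows that the cofinality of this directed set is always $1$, $\mathfrak d$ or $\cc$. The positive results hold as well for the $\xi$-weakly compact sets of Beanland and Causey.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Avil\'es, Plebanek and Rodr\'iguez \cite{APR}. In it, $\KK(B_X)$ is the family of weakly compact subsets of the unit ball of $X$, $\KK(\qq)$ is the family of compact sets of rationals, and $[\cc]^{<\omega}$ is the family of finite subsets of the continuum. All three are ordered by inclusion.

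\begin{theorem}\label{four}
Assume analytic determinacy. For every separable Banach space $X$, $\KK(B_X)$ is Tukey equivalent to one of $1$, $\NN$, $\KK(\qq)$, $[\cc]^{<\omega}$.
\end{theorem}

The Tukey type records how a cofinal family of weakly compact sets can be parametrized. It therefore tells us what kind of substitute for Grothendieck's compactness principle the weak topology of $X$ allows. The literal weak analogue of that principle holds only in Schur spaces \cite{DFLORT}. Beanland and Causey \cite{BC} graded weak compactness by ordinals and proved the corresponding result at every level.

We call the conclusion of Theorem \ref{four} the \emph{four-type classification}. In \cite{APR} it was obtained without extra axioms for spaces not containing $\ell_1$. It was also shown there, using a coanalytic set of cardinality $\omega_1$, that the parallel classification for the relatively weakly compact subsets of an unconditional basis can fail. That result concerns only sets of basis vectors, and it was left open whether the four-type classification is a theorem of ZFC.

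Our main result answers this question. We write $\mathsf{PSP}$ for the statement that every uncountable coanalytic set contains a Cantor set, $\mathsf{OCA}$ for Todor\v{c}evi\'c's open coloring axiom, and $\mathsf{MA}_{\omega_1}$ for Martin's axiom for $\omega_1$ dense sets.

\begin{theorem}\label{main}
If ZFC is consistent, the four-type classification is independent of ZFC. More precisely, the following hold.
\begin{enumerate}[(i)]
\item If $V=L$, there are $\cc$ Banach spaces $X$ with unconditional bases for which the directed sets $\KK(B_X)$ are pairwise Tukey incomparable.
\item If $\omega_1<\cc$ and $\mathsf{PSP}$ fails, there is a Banach space $X$ with an unconditional basis such that $\KK(B_X)$ is Tukey equivalent to $[\omega_1]^{<\omega}\times\NN$. This is none of the four types.
\item $\mathsf{PSP}$ implies the four-type classification.
\item Under $\mathsf{OCA}+\mathsf{MA}_{\omega_1}$, for each separable $X$, $\KK(B_X)$ has one of the four types or the type $[\omega_1]^{<\omega}\times\NN$. If $\cc$ is then collapsed to $\omega_1$ by countable conditions, the four-type classification holds in the extension.
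\end{enumerate}
\end{theorem}

Thus when $\omega_1<\cc$, the classification is equivalent to $\mathsf{PSP}$. This hypothesis is much weaker than analytic determinacy: it is equiconsistent with an inaccessible cardinal, while analytic determinacy is equivalent to the existence of sharps for all reals (see \cite{Ka}). Part of Theorem \ref{four} needs no hypothesis at all.

\begin{theorem}\label{zfc}
For every separable Banach space $X$, $\KK(B_X)$ is either Tukey equivalent to $[\cc]^{<\omega}$ or Tukey reducible to $[\omega_1]^{<\omega}\times\NN$. Its cofinality is $1$, $\mathfrak d$ or $\cc$.
\end{theorem}

\begin{rem}\upshape
We prove Theorem \ref{zfc} and items (iii) and (iv) of Theorem \ref{main} for the family of $\xi$-weakly compact subsets of $B_X$, for every $0<\xi\leqslant\omega_1$. The statements above are the case $\xi=\omega_1$.
\end{rem}

Section 2 contains the definitions and a reduction to ideals on $\nn$. The positive results are in Section 3. For Theorem \ref{zfc} we divide weak compactness into $\omega_1$ layers and prove a compactness principle for each layer, which resembles the grading in \cite{BC}. Our layers are the Borel constituents of a coanalytic ideal.

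The counterexamples can also be compared with the ordinal scale. As observed in \cite[Section 5]{BC}, the Tsirelson space of order $\xi$ is reflexive, although all of its $\xi$-weakly null sequences are norm null. In Section 4 we let the order depend on the set of coordinates, and let it exceed every countable ordinal on prescribed sets. This yields the following compactness principle.

\begin{theorem}\label{real}
Let $\II$ be a non-empty analytic family of subsets of $\nn$. There is a Banach space $X_\II$ with a normalized, $1$-unconditional basis in which a bounded set is relatively weakly compact if and only if its coordinate projection onto each member of $\II$ is relatively norm compact.
\end{theorem}

In Section 5 we apply this to monotone sequences of rationals and obtain items (i) and (ii).

\section{Definitions}

Scalars may be real or complex, and $\nn=\{1,2,\ldots\}$. We order $\NN$ pointwise, and $\mathfrak d$ is its cofinality. Subsets of $\nn$ are identified with points of $2^\nn$. We use \cite{Ke} for descriptive set theory. In particular, a non-empty analytic set is a continuous image of $\NN$, and a coanalytic set is a union of $\omega_1$ Borel sets. So if $\mathsf{PSP}$ fails, there is a coanalytic set of reals of cardinality $\omega_1$.

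For directed sets $P,Q$, a map $P\to Q$ is \emph{Tukey} if the preimage of every set which is bounded above is bounded above. We write $P\leT Q$ if there is such a map, and $P\equiv_T Q$ if also $Q\leT P$. The one-point order is denoted by $1$. We use the following elementary facts freely.
\begin{enumerate}[(a)]
\item If there is a monotone map $Q\to P$ with cofinal range, then $P\leT Q$.
\item If $P\leT Q$, the cofinality of $P$ is at most that of $Q$.
\item If $P_1,P_2\leT Q$, then $P_1\times P_2\leT Q$.
\item For an infinite cardinal $\kappa$, $[\kappa]^{<\omega}\leT P$ if and only if there is a family $(p_\alpha)_{\alpha<\kappa}$ in $P$ with no bounded infinite subfamily. If $|P|\leqslant\kappa$, then $P\leT[\kappa]^{<\omega}$.
\end{enumerate}

For $0<\xi<\omega_1$, $\mathcal S_\xi$ is the Schreier family of order $\xi$ (see \cite{BC}). We need only that it contains the singletons and is spreading, that is, stable under moving elements to the right. We let $\mathcal S_{\omega_1}$ consist of all finite subsets of $\nn$. A bounded sequence $(x_n)$ is an \emph{$\ell_1^\xi$-spreading model} if for some $\ee>0$,
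$$\Bigl\|\sum_{n\in E}a_nx_n\Bigr\|\geqslant\ee\sum_{n\in E}|a_n|$$
for all $E\in\mathcal S_\xi$ and all scalars $a_n$.

\begin{definition}[\cite{BC}]
Let $0<\xi\leqslant\omega_1$. A sequence $(x_n)$ \emph{converges $\xi$-weakly} to $x$ if it converges weakly to $x$ and $(x_n-x)$ has no subsequence which is an $\ell_1^\xi$-spreading model. A set $K\subset X$ is \emph{$\xi$-weakly precompact} if each sequence in $K$ has a $\xi$-weakly convergent subsequence. It is \emph{$\xi$-weakly compact} if the limit can always be found in $K$.
\end{definition}

We write $\KK_\xi(B_X)$ for the family of $\xi$-weakly compact subsets of $B_X$, so that $\KK_{\omega_1}(B_X)=\KK(B_X)$. Its members are norm closed, so it has cardinality at most $\cc$ when $X$ is separable. Norm null perturbations do not affect $\xi$-weak convergence. We quote Propositions 2.2 and 3.2 of \cite{BC}.
\begin{enumerate}
\item[(B1)] If $y_n\to y$ weakly and $\inf\{\|u-y\|:E\in\mathcal S_\xi,\ u\in\co(y_n:n\in E)\}>0$, then $\{y_n:n\in\nn\}$ is not $\xi$-weakly precompact.
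\item[(B2)] The weak closure of a $\xi$-weakly precompact set is $\xi$-weakly compact.
\end{enumerate}
For $\xi=\omega_1$, (B1) is vacuous by Mazur's theorem and (B2) is the Eberlein--\v{S}mulian theorem.

For $\II\subset2^\nn$, let $\II^\perp$ be the ideal of those $b\subset\nn$ such that $a\cap b$ is finite for all $a\in\II$. If $\II$ is analytic, then $\II^\perp$ is coanalytic. For weakly compact sets, the next reduction comes from \cite{APR}.

\begin{proposition}\label{reduce}
Let $X$ be separable and $0<\xi\leqslant\omega_1$. If $B_X$ is $\xi$-weakly compact, then $\KK_\xi(B_X)\equiv_T1$. Otherwise $\NN\leT\KK_\xi(B_X)\equiv_T\II^\perp$, where $\II$ is a non-empty Borel family of infinite sets which is closed under taking infinite subsets.
\end{proposition}

\begin{proof}
The first assertion is trivial, so assume $B_X$ is not $\xi$-weakly compact. Fix a dense sequence $(d_n)$ in $B_X$. For $f\in\NN$, the set
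$$K_f=\{0\}\cup\bigcup_{k=1}^\infty\{d_n/k:n\leqslant f(k)\}$$
is norm compact. Given $K\in\KK_\xi(B_X)$ and $k\in\nn$, the closed set $kK$ does not contain $B_X$, so it omits some $d_{g(k)}$. Then $K_f\subset K$ implies $f\leqslant g$. Hence $f\mapsto K_f$ is Tukey.

Let $\II$ consist of the infinite sets $\{n_1<n_2<\ldots\}$ for which
$$\inf\bigl\{\|u-v\|:\varnothing\neq E\in\mathcal S_\xi,\ u\in\co(d_{n_i}:i\in E),\ v\in\co(d_{n_i}:i>\max E)\bigr\}>0.$$
This family is Borel, and it is closed under infinite subsets because $\mathcal S_\xi$ is spreading. We claim that $b\in\II^\perp$ if and only if $D_b=\{d_n:n\in b\}$ is $\xi$-weakly precompact.

Suppose $D_b$ is $\xi$-weakly precompact and $b\notin\II^\perp$. Then $b$ contains a member $\{n_1<n_2<\ldots\}$ of $\II$ such that $(d_{n_i})$ has a weak limit $y$. Since $y$ lies in the closed convex hull of every tail, (B1) gives a contradiction.

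Conversely, suppose $D_b$ is not $\xi$-weakly precompact. Choose $n_1<n_2<\ldots$ in $b$ such that $(d_{n_i})$ has no $\xi$-weakly convergent subsequence. After passing to a subsequence, we can find $y\in X$ and $\ee>0$ such that $(d_{n_i}-y)$ is basic and
$$\|u-y\|\geqslant\ee\qquad\text{whenever }E\in\mathcal S_\xi\text{ and }u\in\co(d_{n_i}:i\in E).$$
Indeed, if some subsequence has a weak limit $y$, we pass to one for which $(d_{n_i}-y)$ is a basic $\ell_1^\xi$-spreading model. If not, we take $y=0$ and arrange that $\operatorname{Re}x^*(d_{n_i})\geqslant\ee$ for some $x^*\in B_{X^*}$. We then use the fact that a bounded sequence without weakly convergent subsequences has a basic subsequence (see \cite[Section 1.5]{AK}). If $M$ is the basis constant, the infimum defining $\II$ is at least $\ee/M$. So $b\notin\II^\perp$, and the claim follows. By (B2), $\nn\notin\II^\perp$, so $\II\neq\varnothing$.

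By (B2), $b\mapsto\overline{D_b}^{\text{weak}}$ is a monotone map from $\II^\perp$ to $\KK_\xi(B_X)$. Given a non-empty $K\in\KK_\xi(B_X)$, choose $(y_j)\subset K$ having every point of $K$ as a norm cluster point, and choose $n_j$ with $\|d_{n_j}-y_j\|<1/j$. For $b=\{n_j:j\in\nn\}$, the set $D_b$ is $\xi$-weakly precompact and its closure contains $K$. So this map has cofinal range. In the other direction, $K\mapsto\{n:d_n\in K\}$ is monotone, and its range is cofinal in $\II^\perp$ by (B2).
\end{proof}

\section{Separation}

In this section $\II$ is a family as in Proposition \ref{reduce}, and $\pi:\NN\to\II$ is a continuous surjection. A family $\JJ\subset\II^\perp$ is \emph{countably separated} from $\II$ if there are sets $c_n\subset\nn$, $n\in\nn$, such that for all $a\in\II$ and $b\in\JJ$, some $c_n$ contains $b$ and has finite intersection with $a$. As in \cite{APR}, the argument turns on whether such a separation exists.

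An \emph{open graph} on a space $Z$ is an open, symmetric, irreflexive subset of $Z^2$. It is \emph{countably chromatic} if $Z$ is a countable union of sets containing no edge. The axiom $\mathsf{OCA}$ says that every open graph on a separable metrizable space is countably chromatic or has an uncountable clique. The theory $\mathrm{ZFC}+\mathsf{OCA}+\mathsf{MA}_{\omega_1}$ is consistent if ZFC is \cite{T2,Ve}. We need two further results.

\begin{theorem}[Feng \cite{Fe}]\label{feng}
Let $Z$ be a subset of a zero-dimensional Polish space. Suppose that $Z$ is analytic, or that $Z$ is coanalytic and $\mathsf{PSP}$ holds. Then every open graph on $Z$ is countably chromatic or has a clique homeomorphic to the Cantor set.
\end{theorem}

\begin{theorem}[Fremlin \cite{Fr}]\label{fremlin}
If $M$ is a coanalytic subset of a Polish space, the family $\KK(M)$ of compact subsets of $M$ is Tukey equivalent to one of $1$, $\nn$, $\NN$, $\KK(\qq)$.
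\end{theorem}

Consider the zero-dimensional Polish space
$$\Omega=\{(f,b)\in\NN\times2^\nn:\pi(f)\cap b=\varnothing\},$$
and for $\JJ\subset\II^\perp$ let $\Omega_\JJ=\{(f,b)\in\Omega:b\in\JJ\}$. Write $(f,b)\,R\,(f',b')$ if $\pi(f)\cap b'\neq\varnothing$. This open, irreflexive relation is the one behind Todor\v{c}evi\'c's theorem on Luzin gaps \cite{T3}. For $p=(p_1,p_2)$ and $q=(q_1,q_2)$ in $\Omega^2$, write $p\rightsquigarrow q$ if $p_1Rq_1$ or $p_2Rq_2$. Let $G$ be the open graph on $\Omega^2$ which joins $p$ and $q$ when both $p\rightsquigarrow q$ and $q\rightsquigarrow p$.

\begin{lemma}\label{chrom}
If $G$ is countably chromatic on $\Omega_\JJ^2$, then $\JJ$ is countably separated from $\II$.
\end{lemma}

\begin{proof}
Let $\Omega_\JJ^2=\bigcup_nY_n$, where no $Y_n$ contains an edge. Call a subset of $\Omega$ \emph{free} if it contains no $x,y$ with $xRy$. We first show that $\Omega_\JJ$ is a countable union of free sets.

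Suppose it is not. Then for each $x\in\Omega_\JJ$, some section $Y_n(x)=\{x':(x,x')\in Y_n\}$ is not free. Since $R$ is open, there are sets $U,V$ from a fixed countable base of $\Omega$ which both meet $Y_n(x)$ and satisfy $U\times V\subset R$. Only countably many triples $(n,U,V)$ exist, so there are $x,y\in\Omega_\JJ$ with $xRy$ which receive the same triple. Pick $x'\in Y_n(x)\cap V$ and $y'\in Y_n(y)\cap U$. Then $y'Rx'$, so $(x,x')$ and $(y,y')$ form an edge in $Y_n$. This is a contradiction.

Now write $\Omega_\JJ=\bigcup_nZ_n$ with each $Z_n$ free, and let $c_n=\bigcup\{b:(f,b)\in Z_n\}$. Given $a\in\II$ and $b\in\JJ$, choose $f$ with $\pi(f)=a\setminus b$ and $n$ with $(f,b)\in Z_n$. Then $b\subset c_n$ and $\pi(f)\cap c_n=\varnothing$, so $a\cap c_n$ is finite.
\end{proof}

\begin{lemma}\label{clique}
Suppose $H\subset\Omega^2$ is compact, $Y\subset H\cap\Omega_{\II^\perp}^2$ has infinite cardinality $\kappa$, and $p\rightsquigarrow q$ whenever $p\in H$, $q\in Y$ and $p\neq q$. Then $[\kappa]^{<\omega}\leT\II^\perp$.
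\end{lemma}

\begin{proof}
For $q=((f,b),(f',b'))\in Y$, let $B_q=b\cup b'\in\II^\perp$. Any infinite subset of $Y$ contains a sequence $(q^n)$ converging to some $p\in H$, with $q^n\neq p$. We may assume that $p_jRq^n_j$ for all $n$ and one fixed $j\in\{1,2\}$. Write $p_j=(f,b)$ and $q_j^n=(f_n,b_n)$. The sets $\pi(f)\cap b_n$ are non-empty and converge to $\pi(f)\cap b=\varnothing$, so their union is infinite. Hence no member of $\II^\perp$ contains every $B_{q^n}$.
\end{proof}

The next lemma is the compactness principle for a single layer.

\begin{lemma}\label{layer}
If $\JJ\subset\II^\perp$ is analytic and countably separated from $\II$, there is a monotone map $\varphi:\NN\to\II^\perp$ such that each $b\in\JJ$ is contained in some $\varphi(g)$.
\end{lemma}

\begin{proof}
We may assume $\JJ\neq\varnothing$. Let $(c_n)$ witness the separation and put $z_b=\{n:b\subset c_n\}$. The map $b\mapsto z_b$ is Borel, so there is a continuous surjection $\sigma:\NN\to\{z_b:b\in\JJ\}$. Define
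$$\varphi(g)=\bigcup_{h\leqslant g}\ \bigcap_{n\in\sigma(h)}c_n.$$
This is monotone in $g$, and $b\subset\varphi(g)$ when $\sigma(g)=z_b$. Fix $a\in\II$. The open sets $\{h:n\in\sigma(h)\}$, for those $n$ such that $a\cap c_n$ is finite, cover $\NN$. Finitely many of them cover the compact set $\{h:h\leqslant g\}$. Thus $\varphi(g)$ is covered by finitely many such $c_n$, and $a\cap\varphi(g)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
By Proposition \ref{reduce}, we may assume $\NN\leT\KK_\xi(B_X)\equiv_T\II^\perp$. Write $\II^\perp=\bigcup_{\alpha<\omega_1}\JJ_\alpha$ with each $\JJ_\alpha$ Borel.

Suppose some $\JJ_\alpha$ is not countably separated from $\II$. By Lemma \ref{chrom} and Theorem \ref{feng}, $G$ has a Cantor clique $H\subset\Omega_{\JJ_\alpha}^2$. Lemma \ref{clique} with $Y=H$ gives $\II^\perp\equiv_T[\cc]^{<\omega}$, and the cofinality is $\cc$.

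Otherwise, Lemma \ref{layer} provides a map $\varphi_\alpha$ for each $\JJ_\alpha$. The map $(F,g)\mapsto\bigcup_{\alpha\in F}\varphi_\alpha(g)$ is monotone and has cofinal range, so
$$\NN\leT\II^\perp\leT[\omega_1]^{<\omega}\times\NN.$$
Both outer terms have cofinality $\mathfrak d$.
\end{proof}

When all of $\II^\perp$ is countably separated from $\II$, we argue as in \cite{APR}.

\begin{lemma}\label{metric}
If $\II^\perp$ is countably separated from $\II$ and $\NN\leT\II^\perp$, then $\II^\perp$ is Tukey equivalent to $\NN$ or to $\KK(\qq)$.
\end{lemma}

\begin{proof}
Let $S$ be the Stone space of the algebra generated by the separating sets $c_n$ and the finite sets. It is a metrizable compactification of $\nn$ in which each $\overline{c_n}$ is clopen. The set
$$M=S\setminus\bigcup_{a\in\II}(\overline a\setminus\nn)$$
is coanalytic and contains $\nn$. If $b\subset c_n$ and $a\cap c_n$ is finite, then $\overline a\cap\overline b\subset\nn$. If $a\cap b$ is infinite, then $\overline a\cap\overline b\not\subset\nn$. Hence $b\in\II^\perp$ if and only if $\overline b\subset M$.

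The maps $b\mapsto\overline b$ and $K\mapsto K\cap\nn$ between $\II^\perp$ and $\KK(M)$ are monotone. Since $\nn$ is dense in the metrizable space $M$, they have cofinal ranges, by the argument which ends the proof of Proposition \ref{reduce}. Now apply Theorem \ref{fremlin}. The types $1$ and $\nn$ are excluded because $\mathfrak d$ is uncountable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii) and (iv)]
By Proposition \ref{reduce} and Lemmas \ref{chrom} and \ref{metric}, we need only consider the case in which $\NN\leT\KK_\xi(B_X)\equiv_T\II^\perp$ and $G$ is not countably chromatic on the coanalytic set $\Omega_{\II^\perp}^2$.

$(iii)$ Theorem \ref{feng} gives a Cantor clique, and Lemma \ref{clique} gives $\II^\perp\equiv_T[\cc]^{<\omega}$.

$(iv)$ By $\mathsf{OCA}$, there is a clique $Y\subset\Omega_{\II^\perp}^2$ of cardinality $\omega_1$. Regard $\Omega^2$ as a $G_\delta$ subset of the Cantor set $\Delta$. For $q\in Y$, the set
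$$O_q=\{q\}\cup\{p\in\Omega^2:p\rightsquigarrow q\}$$
is a $G_\delta$ subset of $\Delta$ containing $Y$. So $\Delta\setminus\bigcap_{q\in Y}O_q$ is a union of compact sets $F_\alpha$, $\alpha<\omega_1$, each disjoint from $Y$.

Consider the countable set of pairs $(V,k)$ with $V\subset\Delta$ clopen and $k\in\nn$. Any finitely many of the conditions ``$q\in V$'' ($q\in Y$) and ``$V\cap F_\alpha=\varnothing$'' ($\alpha<\omega_1$) are satisfied by infinitely many pairs. By $\mathsf{MA}_{\omega_1}$, the corresponding $\omega_1$ sets of pairs have an infinite pseudo-intersection. This gives clopen sets $V_n$ such that each condition holds for all large $n$. The compact sets $H_m=\bigcap_{n\geqslant m}V_n$ cover $Y$ and lie in $\bigcap_{q\in Y}O_q$. Choose $m$ with $Y\cap H_m$ uncountable. Lemma \ref{clique} gives $[\omega_1]^{<\omega}\leT\II^\perp$, and hence $[\omega_1]^{<\omega}\times\NN\leT\II^\perp$. By Theorem \ref{zfc}, the type of $\II^\perp$ is $[\omega_1]^{<\omega}\times\NN$ or $[\cc]^{<\omega}$.

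Finally, the collapse adds no reals, preserves $\omega_1$, and forces $\cc=\omega_1$. Every separable Banach space in the extension is coded by a real of the ground model, and the associated ideal $\II^\perp$ is unchanged. So are $\NN$ and $\KK(\qq)$, and Tukey maps of the ground model remain Tukey. Thus in the extension $\KK_\xi(B_X)$ either has type $1$, $\NN$ or $\KK(\qq)$, or lies above $[\omega_1]^{<\omega}$. In the last case it has type $[\cc]^{<\omega}$.
\end{proof}

\section{Admissibility}

We now prove Theorem \ref{real}. The norm is a variant of the Figiel--Johnson norm on Tsirelson's space \cite{FJ}. Kurka \cite{Ku} used Tsirelson-type spaces whose admissibility family may contain infinite sets in order to compute descriptive complexities, and we borrow that idea.

For $E\subset\nn$, $Ex$ denotes the coordinate projection of $x$ onto $E$. For a bounded set $W$, let
$$\theta_W(E)=\sup_{w\in W}\|Ew\|,$$
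with $\theta_\varnothing=0$. In a space with a $1$-unconditional basis, the projection of $W$ onto $a\subset\nn$ is relatively norm compact if and only if
\begin{equation}\label{tail}
\lim_n\theta_W(a\cap[n,\infty))=0.
\end{equation}

Let $\II$ be any non-empty analytic family, and fix a continuous surjection $\pi:\NN\to\II$. A sequence $(E_i)_{i=1}^k$ of subsets of $\nn$ is \emph{admissible} if there are integers $m_1<\ldots<m_{k+1}$ such that $E_i\subset[m_i,m_{i+1})$ for all $i\leqslant k$ and one of the following holds.
\begin{enumerate}
\item[(S)] $k\leqslant m_1$.
\item[(A)] There is $f\in\NN$ such that $f(i)\leqslant m_i$ and $E_i\subset\pi(f)$ for all $i\leqslant k$.
\end{enumerate}
The usual iteration, starting from $\|\cdot\|_\infty$, gives an increasing sequence of norms on $c_{00}$ dominated by the $\ell_1$ norm. Its limit satisfies
$$\|x\|=\max\Bigl\{\|x\|_\infty,\ \frac12\sup\Bigl\{\sum_{i=1}^k\|E_ix\|:(E_i)_{i=1}^k\text{ admissible}\Bigr\}\Bigr\}.$$
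Let $X_\II$ be the completion. The unit vectors form a normalized, $1$-unconditional basis. By (S), every block sequence $(v_n)$ satisfies $\|\sum_{n=k}^{2k-1}v_n\|\geqslant\frac12\sum_{n=k}^{2k-1}\|v_n\|$. Hence the basis is boundedly complete.

\begin{proof}[Proof of Theorem \ref{real}]
Let $W$ be bounded, and suppose first that \eqref{tail} fails for $a=\pi(f)$. We can choose $\ee>0$ and $m_1<m_2<\ldots$ such that $m_i\geqslant f(i)$ and the sets $E_i=a\cap[m_i,m_{i+1})$ satisfy $\theta_W(E_i)>\ee$. Pick $w_i\in W$ and norm one functionals $x_i^*$ with $|x_i^*(E_iw_i)|>\ee$. By (A), $Tx=(x_i^*(E_ix))_{i=1}^\infty$ defines an operator $T:X_\II\to\ell_1$ of norm at most $2$. The set $TW$ is not relatively norm compact. Since $\ell_1$ is a Schur space, $W$ is not relatively weakly compact.

Now suppose \eqref{tail} holds for all $a\in\II$, but some sequence $(w_n)\subset W$ has no weakly convergent subsequence. The set
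$$V=\{x\in X_\II:\|Ex\|\leqslant\theta_W(E)\text{ for all }E\subset\nn\}$$
is bounded and convex, contains $W$, and is stable under coordinate projections. By bounded completeness, we may assume $(w_n)$ converges coordinatewise to some $w\in X_\II$. Passing to a further subsequence, we find successive intervals $F_n$ with $\|w_n-w-F_nw_n\|\to0$. The block sequence $v_n=F_nw_n$ lies in $V$ and is not weakly null. So we may assume $\inf_n\operatorname{Re}x^*(v_n)>0$ for some functional $x^*$. Then
$$\rho=\lim_n\ \inf\{\|v\|:v\in\co(v_j:j\geqslant n)\}$$
is positive and finite. As in James's proof that $\ell_1$ is not distortable, choose a convex block sequence $(u_n)\subset V$ of $(v_n)$ such that
\begin{equation}\label{james}
\|u_n\|\leqslant1.1\rho\quad\text{for all }n,\qquad\|u\|\geqslant0.9\rho\quad\text{for all }u\in\co(u_n:n\in\nn).
\end{equation}

Say that an admissible sequence $(E_i)_{i=1}^k$ \emph{cuts} $n$ if $\supp u_n$ meets at least two of the $E_i$ and $\|(\bigcup_iE_i)u_n\|>\rho/2$. Let $\mathcal F$ consist of the singletons together with those sets all of whose elements are cut by a single admissible sequence. This is a hereditary family of finite sets. We claim that it is compact in $2^\nn$.

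If not, there are $n_1<n_2<\ldots$ such that for each $r$ some admissible $(E_i)_{i=1}^k$, with witnesses $m_1<\ldots<m_{k+1}$, cuts $n_1,\ldots,n_r$. Put $h(j)=\max\supp u_{n_j}$. For each $j\leqslant r$ there is $i_j\leqslant k$ with $\min\supp u_{n_j}<m_{i_j}\leqslant h(j)$. The indices $i_j$ increase strictly, so $r\leqslant k$ and $m_j\leqslant h(j)$ for $j\leqslant r$. When $r>h(1)$, this rules out (S). So (A) holds, and we obtain $f_r\in\NN$ with
$$f_r(j)\leqslant h(j)\quad\text{and}\quad\|\pi(f_r)u_{n_j}\|>\rho/2\qquad\text{for all }j\leqslant r.$$
A subsequence of $(f_r)$ converges to some $f\in\NN$. Since $\pi$ is continuous and each $u_{n_j}$ has finite support, $\|\pi(f)u_{n_j}\|>\rho/2$ for every $j$. As $u_{n_j}\in V$, this contradicts \eqref{tail} for $a=\pi(f)$. The claim is proved.

The functions $F\mapsto1_F(n)$ on $\mathcal F$ are continuous, uniformly bounded, and tend to $0$ pointwise as $n\to\infty$. So they are weakly null in $C(\mathcal F)$. By Mazur's theorem, there is a finitely supported probability vector $(\lambda_n)$ with $\sum_{n\in F}\lambda_n<0.1$ for all $F\in\mathcal F$. (This is Pt\'ak's lemma.) Let $u=\sum_n\lambda_nu_n$. Then $\|u\|_\infty\leqslant0.11\rho$.

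Fix an admissible $(E_i)_{i=1}^k$. For every $n$,
$$\sum_i\|E_iu_n\|\leqslant2\Bigl\|\Bigl(\bigcup_iE_i\Bigr)u_n\Bigr\|\leqslant2.2\rho.$$
If $n$ is not cut, then either the sum on the left has at most one non-zero term, or the middle expression is at most $\rho$. In both cases the sum is at most $1.1\rho$. Therefore
$$\sum_i\|E_iu\|\leqslant1.1\rho+0.1\cdot2.2\rho=1.32\rho.$$
It follows that $\|u\|\leqslant0.66\rho$, which contradicts \eqref{james}.
\end{proof}

\section{Examples of new Tukey types}

We now index the basis by $D=\qq\cap(0,1)$, and for $E\subset\rr$ we write $\theta_W(E)$ for $\theta_W(E\cap D)$. Let $C\subset(0,1)$ be a non-empty coanalytic set. Let $\II_C$ consist of the ranges of all strictly decreasing sequences in $D$, and of those strictly increasing sequences in $D$ whose limit is not in $C$. This family is analytic. Let $X_C$ be the space given by Theorem \ref{real}, and let $\KK_C=\KK(B_{X_C})$.

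For a bounded set $W\subset X_C$ and $z\in[0,1]$, put
$$\theta_W^+(z)=\lim_{\eta\downarrow0}\theta_W((z,z+\eta)),\qquad\theta_W^-(z)=\lim_{\eta\downarrow0}\theta_W((z-\eta,z)),\qquad P_W=\{z:\theta_W^-(z)>0\}.$$

\begin{lemma}\label{crit}
A bounded set $W\subset X_C$ is relatively weakly compact if and only if $\theta_W^+=0$ and $P_W\subset C$. In this case $P_W$ is countable.
\end{lemma}

\begin{proof}
The two conditions clearly imply that the projection of $W$ onto each member of $\II_C$ has uniformly small tails. Conversely, if $\theta_W^+(z)>\ee>0$, choose finite sets $E_i\subset D\cap(z,z+1/i)$, each to the left of the previous one, with $\theta_W(E_i)>\ee$. Their union belongs to $\II_C$, and the projection of $W$ onto it is not relatively norm compact. The same argument applies on the left of a point $z\in P_W\setminus C$. So the equivalence follows from Theorem \ref{real}.

If $\theta_W^+=0$ and $\ee>0$, the set $\{z:\theta_W^-(z)>\ee\}$ contains no strictly decreasing sequence, because $\theta_W^+$ would be at least $\ee$ at the limit. It is therefore a well-ordered set of reals, and so it is countable.
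\end{proof}

For each $t\in C$, fix a strictly increasing sequence $(q_n^t)$ in $D$ with limit $t$, and let
$$W_t=\{0\}\cup\{e_{q_n^t}:n\in\nn\}.$$

\begin{lemma}\label{unbdd}
Each $W_t$ belongs to $\KK_C$. If $t_1>t_2>\ldots$ lie in $C$, then $(W_{t_j})_{j=1}^\infty$ is unbounded in $\KK_C$.
\end{lemma}

\begin{proof}
Each member of $\II_C$ contains only finitely many $q_n^t$. So $W_t$ is relatively weakly compact by Theorem \ref{real}. As $(e_{q_n^t})_n$ is coordinatewise null, it is weakly null, and $W_t\in\KK_C$. For the second assertion, choose $q_j\in(t_{j+1},t_j)$ with $e_{q_j}\in W_{t_j}$. Then $\{q_j:j\in\nn\}\in\II_C$, so $\{e_{q_j}:j\in\nn\}$ is not relatively weakly compact.
\end{proof}

A \emph{marking} of $W\in\KK_C$ is a sequence $z=(z_k)_{k=1}^\infty$ in $C$ whose range contains $P_W$. Markings exist by Lemma \ref{crit}. Let $r(W,z)\in\rr^\nn$ list, in a fixed order, the numbers
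$$\theta_W((p,q)),\qquad\theta_W((z_k,q))\qquad(p,q\in\qq,\ k\in\nn).$$
Here $(s,t)=\varnothing$ if $s\geqslant t$.

\begin{lemma}\label{bdd}
Let $W,W^1,W^2,\ldots\in\KK_C$ have markings $z,z^1,z^2,\ldots$. Suppose $r(W^n,z^n)\to r(W,z)$, and suppose that for each $k$, $z_k^n\leqslant z_k$ for all large $n$. Then $(W^n)_{n=1}^\infty$ is bounded in $\KK_C$.
\end{lemma}

\begin{proof}
We verify the conditions of Lemma \ref{crit} for $U=\bigcup_nW^n$. Fix $s\in[0,1]$ and $\ee>0$. Each $W^n$ satisfies these conditions, so we may disregard finitely many $n$.

Suppose $s=z_k$ for some $k$. Since $s\in C$, only the right side of $s$ matters. Choose a rational $q>s$ with $\theta_W((z_k,q))<\ee$. For all large $n$,
$$\theta_{W^n}((s,q))\leqslant\theta_{W^n}((z_k^n,q))<\ee.$$
Thus $\theta_U^+(s)\leqslant\ee$.

Suppose $s$ is none of the $z_k$. Then $\theta_W^+(s)=\theta_W^-(s)=0$. If $s$ is irrational, choose rationals $p<s<q$ with $\theta_W((p,q))<\ee$. If $s$ is rational, choose them so that $\theta_W((p,s))<\ee$ and $\theta_W((s,q))<\ee$. All these intervals have rational endpoints, so the same inequalities hold for $W^n$ when $n$ is large. Hence $\theta_U^+(s)\leqslant\ee$, and also $\theta_U^-(s)\leqslant\ee$ if $s\notin C$.
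\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take a coanalytic set $C\subset(0,1)$ of cardinality $\omega_1$. Replacing it by $C\cup(1-C)$, we may assume $C=1-C$. Every infinite subset of $C$ contains a sequence $(t_j)$ such that $(t_j)$ or $(1-t_j)$ is strictly decreasing. By Lemma \ref{unbdd}, the family $(W_t\cup W_{1-t})_{t\in C}$ has no bounded infinite subfamily. Together with Proposition \ref{reduce}, this gives $[\omega_1]^{<\omega}\times\NN\leT\KK_C$.

Next, let $(W^\gamma)_{\gamma<\omega_2}$ be any family in $\KK_C$. Enumerate $C$ in order type $\omega_1$. Each $P_{W^\gamma}$ lies in a countable initial segment, so $\omega_2$ of the sets $W^\gamma$ have a common marking $z$. Since $\rr^\nn$ is separable and metrizable, among these indices there are $\gamma$ and distinct $\gamma_1,\gamma_2,\ldots$ with $r(W^{\gamma_n},z)\to r(W^\gamma,z)$. By Lemma \ref{bdd}, $(W^{\gamma_n})_n$ is bounded. As $\omega_2\leqslant\cc$, it follows that $\KK_C\not\equiv_T[\cc]^{<\omega}$. Theorem \ref{zfc} now gives $\KK_C\equiv_T[\omega_1]^{<\omega}\times\NN$.

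It remains to exclude the other three types. Both $\NN$ and $\KK(\qq)$, the latter with the Hausdorff metric, are separable metrizable spaces in which every convergent sequence is bounded above. So every uncountable family in either of them has a bounded infinite subfamily. Hence none of $1$, $\NN$, $\KK(\qq)$ lies above $[\omega_1]^{<\omega}$.
\end{proof}

For item (i), we replace the symmetry of $C$ by an opposite property, introduced in \cite{AS}. For $\tau\in\{-1,1\}^n$, say that $x,y\in\rr^n$ \emph{realize} $\tau$ if $\tau_i(y_i-x_i)>0$ for all $i\leqslant n$. An uncountable set $C\subset\rr$ is \emph{entangled} if for every $n$ and $\tau$, each uncountable family of pairwise disjoint, injective $n$-tuples from $C$ has two members which realize $\tau$.

The next lemma is known \cite{CLN}. We include a proof, which combines the usual diagonal construction of entangled sets (see \cite{T1}) with the following theorem of Vidny\'anszky \cite{Vi}. Assume $V=L$, and let $F\subset\rr^{\leqslant\omega}\times2^\nn\times\rr$ be a coanalytic set such that every section $F_{(A,p)}$ is cofinal in the Turing degrees. Then there are a coanalytic set $\{x_\alpha:\alpha<\omega_1\}$, an enumeration $(p_\alpha)_{\alpha<\omega_1}$ of $2^\nn$, and enumerations $A_\alpha\in\rr^{\leqslant\omega}$ of $\{x_\beta:\beta<\alpha\}$, such that $x_\alpha\in F_{(A_\alpha,p_\alpha)}$ for all $\alpha$.

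\begin{lemma}\label{ent}
If $V=L$, there is a coanalytic entangled subset of $(0,1)$.
\end{lemma}

\begin{proof}
Code closed subsets of $\rr^n$ by members of $2^\nn$, using an enumeration of the rational boxes. Put $(A,p,x)\in F$ if $p$ is recursive in $x$, $x$ is not a term of $A$, and the following holds. Whenever $n\geqslant2$, $H\subset\rr^n$ is a closed set with a code recursive in a term of $A$, and $u$ is an $(n-1)$-tuple of terms of $A$, the section $H_u$ is not $\{x\}$.

The equality $H_u=\{x\}$ says that $(u,x)\in H$ and $H_u$ misses every compact rational interval not containing $x$. So $F$ is Borel. Each $F_{(A,p)}$ contains all but countably many of the reals which compute $p$. Vidny\'anszky's theorem therefore gives an uncountable coanalytic set $C=\{x_\alpha:\alpha<\omega_1\}$.

We verify entangledness by induction on $n$, the case $n=1$ being trivial. Suppose $Y$ is an uncountable family of pairwise disjoint, injective $n$-tuples from $C$, no two of which realize $\tau$. After shrinking $Y$ and permuting coordinates, we may assume that the last entry of each tuple has the largest index $\alpha$. No two points of $H=\overline Y$ realize $\tau$. For $q\in\qq$, consider those $u$ such that $(u,x)\in Y$ for some $x$ and $H_u$ has points on both sides of $q$. No two such $u$ realize $(\tau_i)_{i<n}$, so by the inductive hypothesis there are only countably many. Hence $H_u=\{x\}$ for all but countably many $(u,x)\in Y$. But $H$ has a code $p_\beta$, which is recursive in $x_\beta$. By the definition of $F$, $H_u\neq\{x_\alpha\}$ whenever $(u,x_\alpha)\in Y$ and $\alpha>\beta$. This is a contradiction.

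Finally, move $C$ into $(0,1)$ by an increasing homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $C$ be given by Lemma \ref{ent}. Choose pairwise disjoint open intervals $I_n$ such that each $C\cap I_n$ is uncountable. For non-empty $A\subset\nn$, let $C(A)=C\cap\bigcup_{n\in A}I_n$. There are $\cc$ subsets of $\nn$ none of which contains another. So it suffices to show that there is no Tukey map $\KK_{C(A)}\to\KK_{C(B)}$ when $A\not\subset B$.

Let $\Phi:\KK_{C(A)}\to\KK_{C(B)}$ be any map, and fix $n\in A\setminus B$. For $t\in C\cap I_n$, choose a marking $z^t$ of $\Phi(W_t)$, and let
$$R_t=\bigl(t,r(\Phi(W_t),z^t)\bigr)\in\rr\times\rr^\nn.$$
The terms of $z^t$ lie in $C(B)$, so they differ from $t$. Fix a compatible metric $d$ on $\rr\times\rr^\nn$. Call $t$ \emph{$m$-isolated} if there is no $t'\in C\cap I_n$ with
$$t'>t,\qquad d(R_{t'},R_t)<1/m,\qquad z_k^{t'}\leqslant z_k^t\ \text{ for all }k\leqslant m.$$

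Suppose uncountably many points are $m$-isolated. Choose an uncountable set $T$ of them such that $\{R_t:t\in T\}$ has diameter less than $1/m$. Shrinking $T$, we may assume that each coordinate of $(t,z_1^t,\ldots,z_m^t)$ is either a constant or an injective function of $t\in T$, and that the pattern of equalities among the coordinates does not depend on $t$. Delete the constant coordinates and all repetitions. The resulting tuples are injective, and each meets only finitely many others. So uncountably many of them are pairwise disjoint. By entangledness, there are $t<t'$ in $T$ with $z_k^{t'}<z_k^t$ for each remaining $k$. Then $z_k^{t'}\leqslant z_k^t$ for all $k\leqslant m$, although $t$ is $m$-isolated. This is a contradiction.

Consequently some $t\in C\cap I_n$ is not $m$-isolated for any $m$. We obtain a strictly decreasing sequence $t_j\to t$ such that $R_{t_j}\to R_t$ and $z_k^{t_j}\leqslant z_k^t$ for $k\leqslant j$. By Lemma \ref{bdd}, $(\Phi(W_{t_j}))_j$ is bounded in $\KK_{C(B)}$. By Lemma \ref{unbdd}, $(W_{t_j})_j$ is unbounded in $\KK_{C(A)}$. So $\Phi$ is not Tukey.
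\end{proof}

Both $V=L$ and $\mathsf{OCA}+\mathsf{MA}_{\omega_1}$ are consistent relative to ZFC. Items (i) and (iv) therefore give the independence assertion of Theorem \ref{main}. We do not know whether both axioms in (iv) are needed.

\begin{question}
Does $\mathsf{MA}_{\omega_1}$ alone imply that, for separable $X$, the directed sets $\KK(B_X)$ have at most five Tukey types?
\end{question}

\end{document}
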